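# The phase diagram of the multifractal random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the continuum limit of the multifractal random walk of Bacry, Delour and Muzy for every Hurst exponent $H\in(0,1)$ and every intermittency $\lambda>0$. Suitably normalized, the walk always converges to a process with stationary increments and exact continuous dilation invariance. There are three phases, with explicit boundaries. The limit is a fractional integral against multiplicative chaos, a Brownian motion in multifractal time, or a stable process run at the pace of the critical chaos. All boundaries and the triple point are included. In particular, we find the exact domain in which the fractional multifractal spectrum holds.

---

Signals as different as turbulent velocities and asset prices are commonly described by the scaling of their increments. For a process $X$ with stationary increments, one looks for exponents $\zeta_q$ such that
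$$m(q,l)=E|X(t+l)-X(t)|^q=C_q\,l^{\zeta_q},\tag{1}$$
and $X$ is called *multifractal* when $\zeta_q$ is not linear. The strongest form of this property is exact dilation invariance below an integral scale $L$:
$$\big(X(st)\big)_{0\le t\le L}\overset{\rm law}{=}W_s\,\big(X(t)\big)_{0\le t\le L},\qquad 0<s\le1,\tag{2}$$
with $W_s$ independent of $X$. The Multifractal Random Walk (MRW) of Bacry, Delour and Muzy [1] was designed to meet these requirements. It is a sum of fractional Gaussian noises of exponent $H$, with log-normal weights of intermittency $\lambda$. In Ref. [1], the limiting moments were computed for $H=1/2$, the spectrum $qH-q(q-1)\lambda^2/2$ was announced for fractional noise, and the existence of a limit process was left open.

Parts of this problem have since been solved, using continuous-time regularizations and allowing log-infinitely divisible weights. For $H=1/2$ and $\lambda^2<1/2$, the limit is a Brownian motion in multifractal time [2]. For $H>1/2$, it was built as a fractional Wiener integral under conditions linking $H$ to the intermittency [3,4]. The case $H<1/2$ was addressed in Ref. [5], and other fractional models have been proposed [6,7]. As Ref. [7] points out, the constructions based on fractional noise do not cover the whole range of parameters.

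Related models suggest what to expect. Divergent signed cascades have Brownian limits [8], and complex cascades and chaoses have three phases [9]. Supercritical chaos freezes into a stable measure [10], and endpoint Sobolev regularity has recently been proved for chaos on the circle [11]. These results do not apply directly here, because the walk is governed by a nonlocal, possibly signed, quadratic form in a lattice field.

The aim of this paper is to settle the problem for all $(H,\lambda)$, for the original discrete walk. Where Refs. [2–5] apply, the form of the limit is not new. To our knowledge, the complete diagram, with its sharp boundaries, its triple point and its frozen phase, is new.

Let us first define the walk. We take $L=1$ and put $n=1/\Delta t>2$, which need not be an integer, and $T=\ln n$. Up to a deterministic factor, the walk of Ref. [1] is
$$X_n(t)=\sum_{1\le k\le nt}\epsilon_k\,e^{\lambda\varphi_k}.\tag{3}$$
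Here $\epsilon$ and $\varphi$ are independent centered Gaussian sequences with
$$\mathrm{Cov}(\epsilon_j,\epsilon_k)=r(j-k),\qquad \mathrm{Cov}(\varphi_j,\varphi_k)=\ln_+\frac{n}{|j-k|+1},$$
and $2r(k)=|k+1|^{2H}-2|k|^{2H}+|k-1|^{2H}$. One has $r(k)\sim H(2H-1)|k|^{2H-2}$. If $H\ge1/2$, then $r\ge0$. If $H<1/2$, then $r(k)<0$ for $k\neq0$ and $\sum_kr(k)=0$.

We realize all these fields with the cone construction [2,12]. Let $W$ be a white noise on $\mathbb R\times(0,1]$ with control measure $dz\,(u^{-2}du+\delta_1(du))$. We view $(z,u)$ as a *pulse*, the interval of center $z$ and length $u$. Let $\mathcal F_t$ be generated by the pulses of length at least $e^{-t}$, and let $\varphi_t(I)$ be the noise carried by those which contain the interval or point $I$.

For $|I|=e^{-\tau}$ and $0\le t\le\tau$, the process $\varphi_t(I)$ has independent increments and variance
$$v_t(I)=t+1-|I|e^t\in[t,t+1].$$
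Put $\varphi(I)=\varphi_\tau(I)$. Then $\mathrm{Cov}(\varphi(I),\varphi(J))=\ln_+(1/|\mathrm{hull}(I\cup J)|)$. We may therefore identify the site $k$ with $[(k-1)/n,k/n]$ and take for $\varphi_k$ the value of $\varphi$ on this interval. Comparing covariances gives the following property.

**(S)** *If $|I|\le1$, the family $\varphi(J)-\varphi(I)$, $J\subset I$, is independent of the path $\varphi_\cdot(I)$. After rescaling $I$ to $[0,1]$, it has the law of $\varphi$. In particular, on a block of $N$ sites, $\varphi_k-\varphi(I)$ is the field of the model with $n=N$.*

Throughout, we write
$$\gamma=\sqrt2,\qquad\beta=2\lambda,\qquad\alpha=\gamma/\beta,\qquad S_t(I)=\gamma v_t(I)-\varphi_t(I).$$
For $g<\gamma$, the measures $e^{g\varphi_t(x)-g^2(t+1)/2}dx$ converge to a chaos $M_g$, which has moments of all positive orders $p<2/g^2$ [13]. With $Z_t(dx)=e^{\gamma\varphi_t(x)-t-1}dx$, the measures $S_t(x)Z_t(dx)$ converge to the critical chaos $M'$, which has moments of all positive orders $p<1$ (Ref. [14]; see Ref. [15] for this exact field). These limits are stationary, have no atoms and charge every interval.

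The critical curve is
$$H_c(\lambda)=\begin{cases}(1+\lambda^2)/2,&\lambda\le1/\sqrt2,\\ \sqrt2\lambda-\lambda^2/2,&1/\sqrt2\le\lambda\le\sqrt2,\\ 1,&\lambda\ge\sqrt2.\end{cases}\tag{4}$$
We call the parameters *Brownian* if $\lambda^2\le1/2$ and $H\le H_c$, *frozen* if $\lambda^2>1/2$ and $H<H_c$, and *fractional* otherwise. We also set
$$\kappa=\sum_{k\in\mathbb Z}r(k)(|k|+1)^{-\lambda^2},\qquad \mathcal E(s,t)=\int_0^s\!\!\int_0^t|x-y|^{2H-2}M_\lambda(dx)M_\lambda(dy).$$
By the properties of $r$, one has $0<\kappa<\infty$ when $H<(1+\lambda^2)/2$. Let $B$ be a Brownian motion and $\mathcal L$ the Lévy process with $Ee^{iu\mathcal L(t)}=\exp(-t|u|^{\sqrt2/\lambda})$, both independent of $W$.

**Theorem.** *For all $H\in(0,1)$ and $\lambda>0$, the finite-dimensional laws of $X_n/a_n$ converge to those of a process $X$, given by the following table, in which $0<c_*(H,\lambda)<\infty$.*

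| Parameters | $a_n^2$ | $X(t)$ |
|---|---|---|
| Fractional | $H(2H-1)\,n^{2H+\lambda^2}$ | centered Gaussian given $W$, with covariance $\mathcal E$ |
| $\lambda^2<1/2$, $H<H_c$ | $\kappa\,n^{1+2\lambda^2}$ | $B(M_{2\lambda}[0,t])$ |
| $\lambda^2<1/2$, $H=H_c$ | $2H(2H-1)\,n^{1+2\lambda^2}\ln n$ | $B(M_{2\lambda}[0,t])$ |
| $\lambda^2=1/2$, $H<3/4$ | $\kappa\sqrt{2/\pi}\;n^2(\ln n)^{-1/2}$ | $B(M'[0,t])$ |
| $\lambda^2=1/2$, $H=3/4$ | $\frac32\sqrt{2/\pi}\;n^2(\ln n)^{1/2}$ | $B(M'[0,t])$ |
| Frozen | $c_*\,n^{2\sqrt2\lambda}(\ln n)^{-3\lambda/\sqrt2}$ | $\mathcal L(M'[0,t])$ |

*Outside the frozen phase, the convergence holds in the Skorokhod space and $X$ is continuous. In all cases, $X$ has stationary increments and satisfies Eq. (2) with $\ln W_s$ Gaussian of mean $h\ln s$ and variance $\lambda^2\ln(1/s)$. Equation (1) holds for all $l\le1$, at least for $0<q<\min(2,\sqrt2/\lambda)$, with*
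$$\zeta_q=hq-\frac{\lambda^2q^2}2,\qquad h=\begin{cases}H+\lambda^2/2&\text{(fractional)},\\ 1/2+\lambda^2&\text{(Brownian)},\\ \sqrt2\lambda&\text{(frozen)}.\end{cases}\tag{5}$$

Thus the fractional spectrum of Ref. [1] is valid for $H\ge H_c$. For $H<H_c$, the limit does not depend on $H$ at all, even when the noise has long memory.

Let us reduce the theorem to the study of a *conditional variance*. Let $f$ be a finite linear combination of indicators of intervals $(0,t_i]\subset(0,t_0]$. Put $f_k=f(k/n)$ and $\Lambda=[0,t_0+1]$. Given $W$, the sum $\sum_kf_k\epsilon_ke^{\lambda\varphi_k}$ is centered Gaussian with variance
$$V_n(f)=\sum_{j,k}r(j-k)f_jf_k\,e^{\lambda\varphi_j+\lambda\varphi_k}.\tag{6}$$
It is therefore enough to find the limit of $E\exp(-V_n(f)/2a_n^2)$. Below, $C$ and $\eta$ are positive constants depending only on $H,\lambda,f$, and they may change from line to line. We need four tools. The first two are standard in the study of critical chaos and branching random walks [14,16].

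The first tool is a *barrier*. For $a\ge0$,
$$P\big(S_t(I)<-a-\ln(2+t)\ \text{ for some }I\subset\Lambda,\ t\le\ln(1/|I|)\big)\le Ce^{-\gamma a}.\tag{7}$$
To prove it, fix an integer $i\ge1$ and a point $x$. Consider the pairs $(I,t)$ with $i-1\le t\le i$, $|I|\le e^{-t}$ and $\mathrm{dist}(x,I)\le e^{-i}$. Moving $t$ by $\delta$, or an endpoint of $I$ by $\delta e^{-i}$, changes $\varphi_t(I)$ by a variable of variance $O(\delta)$. By Dudley's and Borell's inequalities, $\sup|\varphi_t(I)-\varphi_i(x)|$ has Gaussian tails, uniformly in $i$. Weighting by $e^{\gamma\varphi_i(x)}$ shifts these differences by bounded amounts, so $E\sup e^{\gamma\varphi_t(I)}\le Ce^i$. By Markov's inequality, a violation among these pairs has probability at most $Ce^{-i-\gamma a}(1+i)^{-\gamma}$. Summing over $Ce^i$ points $x$ and over $i$ gives Eq. (7).

The second tool is a *change of measure*. Under the weight $e^{\gamma\varphi(I)-\tau}$, the process $S_t(I)$ is a standard Brownian motion read at time $v_t(I)$. A Brownian motion started at $x$ and killed below $a$ survives for a time $\sigma$ with probability $P(|\mathcal N|\le(x-a)_+/\sqrt\sigma)$, where $\mathcal N$ is standard normal. Its density at that time is
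$$p^a_\sigma(x,y)=\frac{e^{-(x-y)^2/2\sigma}}{\sqrt{2\pi\sigma}}\Big(1-e^{-2(x-a)_+(y-a)_+/\sigma}\Big)\le\sqrt{\frac2\pi}\,\frac{(x-a)_+(y-a)_+}{\sigma^{3/2}}.\tag{8}$$

The third tool is *Kahane's convexity inequality* [13], applied by comparison with $g\varphi_T(x)$. Let $g<\gamma$, and let $\psi_j$ be centered Gaussian variables, indexed by some of the sites $j\le n$, with covariances at most $g^2\ln(n/(|j-j'|+1))+C$. Then
$$\frac1n\sum_j\frac{e^{\psi_j}}{Ee^{\psi_j}}\quad\text{is bounded in }L^p\text{ for }0<p<2/g^2.\tag{9}$$

The fourth tool is a *decomposition into cells*. For $\ell=1,2,4,\dots$ with $2\ell\le n$, a cell of order $\ell$ is a block $J\subset\Lambda$ of $2\ell$ consecutive sites that starts just after a multiple of $\ell$. Put
$$U_J=\ell^{2H-2}\Big(\sum_{k\in J}e^{\lambda\varphi_k}\Big)^2.$$
The absolute values of the terms of Eq. (6) with $\ell/2<|j-k|+1\le\ell$ sum to at most $C\sum U_J$, the sum being over the cells of order $\ell$. Lags beyond the largest order are controlled by the cells of that order. When $\lambda<\gamma$, (S) and Eq. (9) give
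$$U_J=\ell^{2H-2}(2\ell)^{2+\lambda^2}e^{\beta\varphi(J)}\,\Xi^2,\tag{10}$$
where $\Xi$ is independent of $\varphi_\cdot(J)$ and bounded in $L^p$ for $p<2/\lambda^2$. Note that $2\alpha<2/\lambda^2$ in this case.

Let us treat the *Brownian phase with $\lambda^2<1/2$*. For a lag $k\ge0$, put
$$\psi_j=\lambda(\varphi_j+\varphi_{j+k}),\qquad E_j=\frac{e^{\psi_j}}{Ee^{\psi_j}},\qquad\mu_k=\frac1n\sum_jf_jf_{j+k}E_j.$$
Then $E|\mu_k|\le C$ and, for all values of the parameters,
$$V_n(f)=n^{1+2\lambda^2}\sum_{k\in\mathbb Z}w_k\,\mu_{|k|},\qquad w_k=r(k)\min(n,|k|+1)^{-\lambda^2}.\tag{11}$$
We claim that $\mu_k\to M_\beta(f^2)$ in $L^1$ as $n\to\infty$ and $k/n\to0$.

For fixed $K$, $E(\mu_k|\mathcal F_K)$ tends in $L^1$ to $\int f^2e^{\beta\varphi_K-\beta^2(K+1)/2}dx$. This in turn tends to $M_\beta(f^2)$ as $K\to\infty$. To bound the remainder, group the indices $j$ into consecutive intervals of length $e^{-K}$. Given $\mathcal F_K$, the groups fall into a bounded number of families of independent groups.

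With $d=|j-j'|$, and for sites within unit distance of each other,
$$\mathrm{Cov}(\psi_j,\psi_{j'})=\lambda^2\Big(2\ln\frac n{d+1}+\ln\frac n{d+k+1}+\ln\frac n{|d-k|+1}\Big).\tag{12}$$
If $k\ge1$, split the indices according to $\lfloor j/\lceil k/2\rceil\rfloor$ modulo 4. Within each class $|d-k|+1\ge(d+1)/3$, so Eq. (9) applies with $g=\beta$. Take $1<p<\min(2,2/\beta^2)$. By (S), each group has $p$-th moment at most $Ce^{-Kp+Kp(p-1)\beta^2/2}$. The von Bahr–Esseen inequality, applied conditionally, gives
$$E\big|\mu_k-E(\mu_k|\mathcal F_K)\big|^p\le Ce^{-K(p-1)(1-p\beta^2/2)},$$
which proves the claim.

If $H<H_c$, the weights $w_k$ are summable, and dominated convergence gives $V_n(f)/a_n^2\to M_\beta(f^2)$. If $H=H_c$, then $w_k\sim H(2H-1)/|k|$ for $1\ll|k|\le n$. The lags $|k|>\delta n$ carry a bounded weight for each $\delta>0$, and the same conclusion follows.

Let us turn to the *fractional phase*, where $H>1/2$ and $\lambda<\gamma$. The claim above, with $k=0$ and $\beta$ replaced by $\lambda$, shows that
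$$n^{-1-\lambda^2/2}\sum_ke^{\lambda\varphi_k}\delta_{k/n}\to M_\lambda$$
weakly in probability. Hence the lags $|j-k|>\delta n$ contribute to $V_n(f)/a_n^2$ an amount that converges to
$$\iint_{|x-y|>\delta}f(x)f(y)|x-y|^{2H-2}M_\lambda(dx)M_\lambda(dy).$$
It remains to show that the other lags contribute little when $n\to\infty$ and then $\delta\to0$. This will also show that $\mathcal E$ is finite.

If $\lambda^2\le1/2$, Eq. (11) bounds the mean of their contribution by $C\delta^{2H-1-\lambda^2}+o(1)$. This is enough, and it shows that $E\,\mathcal E(1,1)<\infty$.

If $\lambda^2>1/2$, the condition $H\ge H_c$ reads $2H+\lambda^2\ge\beta\gamma$. For a cell of length $e^{-\tau}$, Eq. (10) then gives $U_J/a_n^2\le Ce^{-\beta S_\tau(J)}\Xi^2$. Let $\Omega(a)$ be the event that the barrier in Eq. (7) is respected, let $a'=a+\ln(2+\tau)$, and let $y\ge1$. Summing over the $O(e^\tau)$ cells of this length, changing measure and using Eq. (8), we get
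$$\begin{aligned}E\Big[\sum_J\min\Big(1,\frac{U_J}{ya_n^2}\Big);\Omega(a)\Big]&\le\frac{C(1+a')}{(1+\tau)^{3/2}}\,E\!\int(z+a')_+e^{\gamma z}\min\Big(1,\frac{e^{-\beta z}\Xi^2}y\Big)dz\\&\le C\,y^{-\alpha}\,\frac{(1+a')^2}{(1+\tau)^{3/2}}.\end{aligned}\tag{13}$$
For $\tau\le2$, the last bound follows directly from $\min(1,x)\le x^\alpha$.

The values of $\tau$ are spaced by $\ln2$, so these bounds are summable, uniformly in $n$. Together with Eq. (7), this makes the small lags negligible, including on the curve $H=H_c$. Taking $a=\ln y$ also gives $P(\mathcal E(1,1)>y)\le Cy^{-\alpha}(1+\ln y)^2$. So $\mathcal E(1,1)$ has moments of all positive orders below $\alpha$.

Let us now prepare the *two remaining cases*, $\lambda^2=1/2$ and the frozen phase. From now on,
$$K=T^{1/10},\qquad A=(\ln T)^2,\qquad\mathcal F=\mathcal F_K,\qquad Z=Z_K,\qquad D=(S_K)_+Z.$$
We call a quantity *negligible* if it is $O(T^{-p})$ for every $p$. Any power of $T$ times $e^{-\gamma A}$ is negligible.

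Let $\Omega_0$ be the event that $S_t(I)\ge-A$ for all $I\subset\Lambda$ and $t\le\min(T,\ln(1/|I|))$. By Eq. (7), its complement has negligible probability. The second tool gives $E[Z(\Lambda);\Omega_0]\le CA/\sqrt K$. On $\Omega_0$ one has $0\le D-S_KZ\le AZ$, so $D\to M'$ weakly in probability.

Let $\Omega_1\in\mathcal F$ be the event that

- $Z(\Lambda)\le K^{-1/4}$, $D(\Lambda)\le A$, and $|\varphi_K|\le2K$ on $\Lambda$;
- $|\varphi_K(I)-\varphi_K(x)|\le e^{-T^{1/3}/3}$ whenever $x\in I\subset\Lambda$ and $|I|\le e^{-T^{1/3}}$.

Then $P(\Omega_1)\to1$. For the bound on $\varphi_K$, use Eq. (7) and symmetry. For the last condition, use Dudley's inequality, the variances being at most $e^K|I|$. On $\Omega_1$, the densities of $Z$ and $D$ are at most $e^{CK}$. Integrals against them thus differ negligibly from the corresponding Riemann sums over intervals of length at most $e^{-T^{1/3}}$.

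For $|I|=e^{-\tau}$ with $T^{1/3}\le\tau\le T$, define
$$G_I^\pm=\{S_t(I)\ge\pm A\ \text{ for all }t\in[K,\tau]\}.$$
The event $G_I^-$ contains both $\Omega_0$ and $G_I^+$. We shall see that $G^+$ and $G^-$ give the same first moments. The role of $G^+$ is to suppress second moments, through
$$\mathbf 1_{G_I^+}\le\exp\big(-\gamma A+2v_s(I)-\gamma\varphi_s(I)\big),\qquad K\le s\le\tau.\tag{14}$$

Let us consider the *critical line* $\lambda^2=1/2$, $H\le3/4$, on which $\beta=\gamma$. Fix a lag $k$ with $\tau=\tau_k=\ln(n/(k+1))\ge T^{1/3}$. Let $I_j$ be the hull of the sites $j$ and $j+k$, and put
$$\mu_k^\pm=\frac1n\sum_jf_j^2E_j\mathbf 1_{G^\pm_{I_j}}.$$
On $\Omega_0$, $\mu_k-\mu_k^-$ comes only from the indices near the jumps of $f$, and it is negligible in $L^1$. With $\sigma=\tau-v_K(I_j)$, the change of measure gives
$$E\big(E_j\mathbf 1_{G^\pm_{I_j}}\big|\mathcal F\big)=E(E_j|\mathcal F)\;P\big(|\mathcal N|\le(x\mp A)_+/\sqrt\sigma\big)\Big|_{x=S_K(I_j)}.$$
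On $\Omega_1$ we have $|x|\le4K$, and $K^2/\tau\le T^{-2/15}$. Moreover $(x\mp A)_+=x_++O(A)$. Hence, on $\Omega_1$ and for both signs,
$$\sqrt\tau\,E(\mu_k^\pm|\mathcal F)=\sqrt{2/\pi}\,D(f^2)+O(T^{-\eta}).\tag{15}$$

Only pairs $j,j'$ with $\mathrm{dist}(I_j,I_{j'})<e^{-K}$ contribute to $\mathrm{Var}(\mu_k^+|\mathcal F)$. For such a pair, put $t=\ln(n/(d+k+1))$ and $s=\max(t,K)$. Then $v=v_s(I_j)$ lies in $[t,t+3]$. The covariance of $\varphi_s(I_j)$ with $\psi_j$ is $\gamma v$, and its covariance with $\psi_{j'}$ is at least $\gamma t$. By Eqs. (14) and (12),
$$E\big[E_jE_{j'}\mathbf 1_{G^+_{I_j}}\big]\le e^{-\gamma A+\mathrm{Cov}(\psi_j,\psi_{j'})+v-2t}\le Ce^{-\gamma A}\,\frac n{d+1}\Big(\frac{d+k+1}{|d-k|+1}\Big)^{1/2}.$$
Summing gives $E\,\mathrm{Var}(\mu_k^+|\mathcal F)\le CTe^{-\gamma A}$, which is negligible. Since $\mu_k^-\ge\mu_k^+$, Eq. (15) now yields, uniformly in $k$,
$$E\Big[\big|\sqrt{\tau_k}\,\mu_k-\sqrt{2/\pi}\,D(f^2)\big|;\Omega_0\cap\Omega_1\Big]\le CT^{-\eta}.$$

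We insert this in Eq. (11). The excluded lags have a total absolute weight that is negligible if $H<3/4$, and $O(T^{1/3})$ if $H=3/4$. Over the other lags,
$$\sum_kw_k\,\tau_{|k|}^{-1/2}\sim\begin{cases}\kappa\,T^{-1/2},&H<3/4,\\ 2\cdot\frac38\int_0^T(T-s)^{-1/2}ds=\frac32T^{1/2},&H=3/4,\end{cases}$$
and the sum of the absolute values has the same order. Therefore $V_n(f)/a_n^2\to M'(f^2)$ in probability.

Let us come to the *frozen phase*, where $\alpha<1$. Put $b=n^{\beta\gamma}T^{-3\beta/(2\gamma)}$, so that $b^\alpha=n^2T^{-3/2}$. We first cut $V_n$ into blocks.

There is $\eta_0\in(0,\alpha)$ such that every cell of order $\ell$ satisfies
$$EU_J^\alpha\le Cn\,\ell^{1-\eta_0}.\tag{16}$$
Indeed, $Ee^{\gamma\varphi(J)}=n/2\ell$. If $\lambda<\gamma$, use Eq. (10) and the fact that $H<H_c$ means $\alpha(2H+\lambda^2)<2$. If $\lambda\ge\gamma$, then $2\alpha\le1$, and subadditivity gives $EU_J^\alpha\le2n\,\ell^{1-\alpha(2-2H)}$.

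Choose any integer $N$ with $T^{1/10}\le\ln N\le T^{1/5}$, and put $R=\lceil(\ln N)^{30/\eta_0}\rceil$. Then $R\le T^C$ and $R^{-\eta_0}\le T^{-3}$. Partition the sites into blocks $I$ of $N$ sites, so that $\tau=T-\ln N$. Discard the blocks that meet a jump of $f$, and let $f_I$ be the value of $f$ on the others. Let $I^\circ$ be $I$ with $\lceil N/R\rceil$ sites deleted at each end, and set
$$V_I=\sum_{j,k\in I^\circ}r(j-k)\Big(1-\frac{|j-k|}R\Big)_+e^{\lambda\varphi_j+\lambda\varphi_k}.$$
This is nonnegative, since a product of positive definite functions is positive definite.

The difference $|V_n(f)-\sum_If_I^2V_I|$ is at most a constant times the sum of two terms. The first is $\sum_J\min(1,\ell/R)\,U_J$, over all cells. The second is the sum of $U_J$ over the cells of order $\ell<2R$ that meet a deleted or discarded site; there are $O(n/R\ell)$ of these for each $\ell$. By Eq. (16) and subadditivity, the $\alpha$-th moment of the difference is at most $Cn^2R^{-\eta_0}\le Cb^\alpha T^{-3/2}$.

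The variables $\varphi_k-\varphi(I)$, $k\in I$, have an $\mathcal F$-measurable part, of variance at most $e^K|I|$. We replace this part by an independent copy, independently for each block, and call the results $\tilde\varphi_k$ and $\tilde V_I$. One has $\mathrm{Var}(\tilde\varphi_k-\varphi_k)\le e^{-T/2}$, so $\max_k|\tilde\varphi_k-\varphi_k|\le e^{-T/5}$ outside an event of negligible probability. Using Eq. (16) once more,
$$E\min\Big(1,\ b^{-1}\Big|V_n(f)-\sum_If_I^2\tilde V_I\Big|\Big)\le CT^{-3/2}.\tag{17}$$
By (S), we can now write
$$\tilde V_I=\exp\beta\big(\varphi(I)+\gamma\ln N+\xi\big),$$
where $\xi$ is independent of the pair $(\mathcal F,\varphi_\cdot(I))$. The law of $\xi$ depends on $N$ but not on $n$.

We need two estimates on
$$e_N=Ee^{\gamma\xi},\qquad c_N=E[\xi_+e^{\gamma\xi}].$$
Work in the model with $n=N$, and put $\hat U_J=U_J/N^{\beta\gamma}$. Then $e^{\beta\xi}\le C\sum_J\hat U_J$, over the cells of order $\ell<2R$ in the block, and $\sum_JE\hat U_J^\alpha\le C$ by Eq. (16). Hence $e_N\le C$. The crude bound $e^{\gamma\xi}\le\sum_{k\le N}e^{\gamma\varphi_k}$ gives $Ee^{2\gamma\xi}\le N^C$. This proves the first estimate:
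$$E\big[(1+\xi)e^{\gamma\xi};\xi>T^{1/3}\big]\ \text{is negligible},\qquad c_N\le CT^{1/3}.\tag{18}$$

For the second, put $Q=(\ln N)^{1/4}$ and $\Phi(y)=\min(e^{(\beta-\gamma)Q}y,\ y^\alpha,\ e^{\gamma Q})$. The function $\Phi$ is concave, hence subadditive. It satisfies
$$e^{\gamma\xi}\mathbf 1_{\xi\le Q}\le e^{-\gamma Q}+\Phi(e^{\beta\xi}),\qquad\int e^{-\gamma z}\Phi(e^{\beta z})\,dz\le CQ.$$
Each $\hat U_J$ is $e^{\beta\varphi(J)}$ times an independent factor. After weighting by $e^{\gamma\varphi(J)}$, the density of $\varphi(J)$ is at most $C(\ln N)^{-1/2}=CQ^{-2}$. Thus $E\Phi(\hat U_J)\le CQ^{-1}E\hat U_J^\alpha$. Since $E[e^{\gamma\xi};\xi>Q]\le c_N/Q$, we obtain
$$e_N\le C(\ln N)^{-1/4}(1+c_N).\tag{19}$$

Let us compute the *conditional intensity of large blocks*. For $T^{-1/\alpha}\le\theta\le1$, put
$$u_I=\theta f_I^2\tilde V_I/b,\qquad p_I^\pm=E\big((1-e^{-u_I})\mathbf 1_{G_I^\pm}\big|\mathcal F\big).$$
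If $f_I\ne0$, then $u_I=e^{\beta(\xi+\rho-S_\tau(I))}$, where $e^{\gamma\rho}=T^{3/2}\theta^\alpha|f_I|^{2\alpha}$. In particular $\rho=O(\ln T)$. Let
$$\Psi(z)=e^{\gamma z}\big(1-\exp(-e^{-\beta z})\big).$$
This function decays exponentially at both ends, and $\int\Psi=\Gamma(1-\alpha)/\gamma$. With $x=S_K(I)$ and $\sigma=\tau-v_K(I)=T+O(T^{1/5})$, the change of measure gives
$$p_I^\pm=|I|\,e^{\gamma\varphi_K(I)-v_K(I)}\,e^{\gamma\rho}\int E\big[e^{\gamma\xi}\Psi(y-\xi-\rho)\big]\,p_\sigma^{\pm A}(x,y)\,dy.\tag{20}$$

On $\Omega_1$, the upper bound in Eq. (8) is exact up to a factor $1+O(T^{-1/3})$ as long as $y\le2T^{1/3}$. The range $y>2T^{1/3}$ contributes negligibly, by Eq. (18) and the decay of $\Psi$. Moreover,
$$\int(y\mp A)_+\Psi(y-\xi-\rho)\,dy=\xi_+\int\Psi+O(A).$$
Put $c_0=\Gamma(1-\alpha)/\sqrt\pi$. Up to a negligible term, $T^{3/2}$ times the integral in Eq. (20) therefore equals
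$$c_0\,\big(x_++O(A)\big)\big(c_N+O(Ae_N)\big)\big(1+O(T^{-1/3})\big).$$
We sum over the blocks and use Eq. (19). On $\Omega_1$, for both signs,
$$\sum_Ip_I^\pm=c_0\theta^\alpha c_N\,D(|f|^{2\alpha})+O\big(T^{-\eta}(1+\theta^\alpha c_N)\big).\tag{21}$$

Next we make a *Poisson approximation*. Given $\mathcal F$, let the block $I$ be marked when $u_I\mathbf 1_{G_I^+}$ exceeds an independent unit exponential variable. Write $I\sim I'$ if $\mathrm{dist}(I,I')<e^{-K}$. Given $\mathcal F$, the mark of $I$ is independent of the family of marks of the blocks $I'\not\sim I$. Theorem 1 of Arratia, Goldstein and Gordon [17], applied to the probability that no block is marked, gives
$$\Big|E\big(e^{-\sum_Iu_I\mathbf 1_{G_I^+}}\big|\mathcal F\big)-e^{-\sum_Ip_I^+}\Big|\le\sum_{I\sim I'}p_I^+p_{I'}^++\sum_{I\sim I',\,I\ne I'}P(I,I'\text{ marked}\,|\,\mathcal F).\tag{22}$$

Both sums have negligible mean. For the first, $1-e^{-u}\le u^\alpha$ gives
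$$p_I^+\le CT^{3/2}|I|\,e^{\gamma\varphi_K(I)-v_K(I)}\mathbf 1_{S_K(I)\ge A}\le CT^{3/2}|I|\,e^{K-\gamma A}.$$
We apply the first bound to $I$ and the second to its neighbors. The mean is then at most $CT^3e^{-\gamma A}$.

For the second sum, we use $u_I^\alpha\le CRb^{-\alpha}\sum_{k\in I^\circ}e^{\gamma\tilde\varphi_k}$. Take $k\in I^\circ$ and $k'\in I'^\circ$. Let $t=\ln(n/(|k-k'|+1))$, and let $e^{-t'}$ be the length of the hull of $I\cup I'$. Because of the deleted sites, $t'\le t\le t'+\ln(3R)$. Apply Eq. (14) with $s=\max(t',K)$, for which $v=v_s(I)\in[t',t'+3]$. The covariance of $\varphi_s(I)$ with $\varphi_k$ is $v$, and its covariance with $\varphi_{k'}$ is at least $t'$. Passing to $\tilde\varphi$ changes all covariances by $o(1)$. Hence
$$E\big[e^{\gamma\tilde\varphi_k+\gamma\tilde\varphi_{k'}}\mathbf 1_{G_I^+}\big]\le Ce^{-\gamma A+2T+2t+v-2t'}\le CR\,e^{-\gamma A}\frac{n^3}{|k-k'|+1}.$$
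Summing over $k$ and $k'$ bounds the mean of the second sum by $CR^3T^4e^{-\gamma A}$.

On $\Omega_0$, removing the indicators in Eq. (22) changes the exponential by at most $\sum_I(1-e^{-u_I})\mathbf 1_{G_I^-\setminus G_I^+}$. The conditional mean of this sum is $\sum_I(p_I^--p_I^+)$. Combining Eqs. (17), (21) and (22), we arrive at
$$E\Big[\Big|E\big(e^{-\theta V_n(f)/b}\big|\mathcal F\big)-e^{-c_0\theta^\alpha c_ND(|f|^{2\alpha})}\Big|;\Omega_1\Big]\le CT^{-\eta}(1+\theta^\alpha c_N).\tag{23}$$

It remains to show that *$c_N$ has a finite positive limit*. We use the fact that the first term in Eq. (23) does not involve $N$. Let $N\le N'$ with $\ln N'\le(\ln N)^2$, and choose $n$ so that $T=(\ln N)^{10}$. Both block sizes are then allowed. Take $f=\mathbf 1_{(0,1]}$ and $\theta^{-\alpha}=1+c_N+c_{N'}$, which is allowed by Eq. (18).

With probability at least $1/2$, the event $\Omega_1$ holds and $1/C\le D[0,1]\le C$. Comparing the two versions of Eq. (23) on this event gives $|c_N-c_{N'}|\le CT^{-\eta}(1+c_N+c_{N'})$. For large $N$, this means
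$$\big|\ln(1+c_N)-\ln(1+c_{N'})\big|\le C(\ln N)^{-10\eta}.$$
These bounds are summable under repeated squaring of $\ln N$. So $c_N$ converges to some $c_\infty<\infty$, and
$$Ee^{-V_n(f)/b}\longrightarrow E\exp\big(-c_0c_\infty M'(|f|^{2\alpha})\big).\tag{24}$$

To see that $c_\infty>0$, put $x_k=e^{\lambda\varphi_k}\mathbf 1_{1\le k\le n}$. The spectral density of $\epsilon$ at frequency $\omega$ is at least $(1-\cos\omega)/C$. Hence
$$V_n(\mathbf 1_{(0,1]})\ge C^{-1}\sum_k(x_{k+1}-x_k)^2.$$
Write $\varphi_k=\varphi'_k+\chi_k$, where $\chi_k$ comes from the pulses shorter than $2/n$. The $\chi_k$ are i.i.d., of variance $\ln2-1/2$, and independent of $\varphi'$. On the sites $k\le n$, the covariance of $\varphi'$ is $\ln(n/(|j-k|+1))+O(1)$. For any such field, Theorem 1.2 of Ding, Roy and Zeitouni [18] states that $\max_k\varphi'_k-\gamma T+\frac3{2\gamma}\ln T$ is tight.

Let $k$ be the site of this maximum. Conditioning on everything but $\chi_k$ shows that $|x_{k+1}-x_k|\ge e^{\lambda\varphi'_k}$ with probability bounded below. Thus $V_n(\mathbf 1_{(0,1]})/b$ does not tend to zero in probability, and Eq. (24) forces $c_\infty>0$. With $c_*=(c_0c_\infty)^{1/\alpha}/2$, Eq. (24) gives
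$$Ee^{-V_n(f)/2a_n^2}\to Ee^{-M'(|f|^{2\alpha})}.$$
Since $2\alpha=\sqrt2/\lambda$, this is the characteristic functional of $\mathcal L(M'[0,t])$.

Finally, let us prove the *remaining statements*. Suppose that the parameters are not frozen. If $H\ge1/2$, put $\Theta_n(t)=V_n(\mathbf 1_{(0,t]})/a_n^2$. If $H<1/2$, put $\Theta_n(t)=a_n^{-2}\big(\sum_i|r(i)|\big)\sum_{1\le k\le nt}e^{\beta\varphi_k}$. In both cases, the conditional variance of an increment of $X_n/a_n$ is at most the corresponding increment of $\Theta_n$.

We have shown that $\Theta_n$ converges pointwise in probability to a continuous function; for $H<1/2$, apply the result for $H=1/2$. Since $\Theta_n$ is nondecreasing, the convergence is locally uniform. Dudley's inequality, applied given $W$, then gives tightness and the continuity of the limit.

In every phase, the increments of $X$ are stationary because the measures $M_g$ and $M'$ are. Property (S) with $I=[0,s]$ gives
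$$\big(X_n(st)\big)_{t\le1}\overset{\rm law}{=}e^{\lambda\varphi(I)}\big(X_{sn}(t)\big)_{t\le1},$$
with independent factors. Since $a_{sn}/a_n\to s^h$, Eq. (2) follows in the limit. Taking moments gives Eq. (5). The moments are finite in the stated range by those of $M_g$, $M'$ and $\mathcal L$, and by the bounds on $\mathcal E(1,1)$ obtained above. This completes the proof.

In summary, the discrete MRW has a non-degenerate continuum limit with stationary increments and continuous dilation invariance for every $H$ and $\lambda$. The memory of the noise survives exactly in the fractional phase, which is also the only region where the normalization $n^{-H-\lambda^2/2}$ is correct. Below the curve $H_c$, the spectrum depends on $\lambda$ alone, and the limit is Brownian or stable in multifractal time according to whether $\lambda^2\le1/2$ or $\lambda^2>1/2$. The three phases meet at $H=3/4$, $\lambda^2=1/2$. In the frozen phase we have proved only finite-dimensional convergence, and the constant $c_*$ is obtained as a limit rather than in closed form. It would be interesting to compute it, and to extend the diagram to log-infinitely divisible weights.

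---

[1] E. Bacry, J. Delour and J. F. Muzy, Phys. Rev. E **64**, 026103 (2001); arXiv:cond-mat/0005405.

[2] J. F. Muzy and E. Bacry, Phys. Rev. E **66**, 056121 (2002); E. Bacry and J. F. Muzy, Commun. Math. Phys. **236**, 449 (2003).

[3] C. Ludeña, Ann. Appl. Probab. **18**, 1138 (2008).

[4] P. Abry, P. Chainais, L. Coutin and V. Pipiras, IEEE Trans. Inf. Theory **55**, 3825 (2009).

[5] N. Perpète, Stoch. Dyn. **13**, 1350003 (2013); F. G. Schmitt and Y. Huang, Proc. EUSIPCO 2015, p. 1013.

[6] L. Chevillard, C. Garban, R. Rhodes and V. Vargas, Ann. Henri Poincaré **20**, 3693 (2019).

[7] F. G. Schmitt and Y. Huang, arXiv:2612.23297.

[8] J. Barral and B. Mandelbrot, Ann. Inst. H. Poincaré Probab. Stat. **45**, 1116 (2009); J. Barral, X. Jin and B. Mandelbrot, arXiv:0812.4557.

[9] B. Derrida, M. R. Evans and E. R. Speer, Commun. Math. Phys. **156**, 221 (1993); H. Lacoin, R. Rhodes and V. Vargas, arXiv:1307.6117; L. Hartung and A. Klimovsky, arXiv:1704.05402; H. Lacoin, arXiv:2301.05274.

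[10] T. Madaule, R. Rhodes and V. Vargas, Ann. Appl. Probab. **26**, 643 (2016); F. Bertacco and M. Hairer, arXiv:2504.06956 and arXiv:2504.07552.

[11] F. Guo, arXiv:2611.15733, Theorem 8.1.

[12] J. Barral and B. Mandelbrot, Probab. Theory Relat. Fields **124**, 409 (2002).

[13] J.-P. Kahane, Ann. Sci. Math. Québec **9**, 105 (1985).

[14] B. Duplantier, R. Rhodes, S. Sheffield and V. Vargas, Ann. Probab. **42**, 1769 (2014); Commun. Math. Phys. **330**, 283 (2014).

[15] J. Barral, A. Kupiainen, M. Nikula, E. Saksman and C. Webb, Ann. Probab. **43**, 2205 (2015), Sec. 1.

[16] E. Aïdékon and Z. Shi, Ann. Probab. **42**, 959 (2014).

[17] R. Arratia, L. Goldstein and L. Gordon, Ann. Probab. **17**, 9 (1989).

[18] J. Ding, R. Roy and O. Zeitouni, Ann. Probab. **45**, 3886 (2017).
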